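\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newtheorem{result}{Result}

\begin{document}

\title{Complete transfer of the pump field to unheralded down-converted photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that the signal photons of spontaneous parametric down-conversion carry the whole transverse field of the pump, including its phase, even when the idler photons are never detected. For a crystal of any non-zero thickness, with walk-off and poling allowed, images taken through a scanned iris uniquely determine every band-limited pump, coherent or partially coherent. For a wide pump, three images give the intensity and the phase gradient through a linear formula. We also find the smallest error with which any measurement on the signal photons can distinguish two wide pumps of equal intensity, and show that a lenslet array with a camera attains it. The results allow a structured pump to be characterized from down-converted light without coincidences, a seed or a reference beam.
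\end{abstract}

\maketitle

Spontaneous parametric down-conversion (SPDC) is a standard source of spatially entangled light \cite{walborn}. A pump photon splits into a signal and an idler photon inside a non-linear crystal. The transverse momentum of the pump is shared between the two, while phase matching restricts their directions of emission. Shaping the pump therefore shapes the pair, which is the basis of many experiments in quantum imaging and with orbital angular momentum \cite{mair}.

The transfer of the pump field to the \emph{pair} is well understood. Coincidence counts reproduce the angular spectrum of the pump \cite{monken} and its coherence \cite{jha}, and a heralded photon inherits the phase of a vortex pump \cite{vicuna}. The amplitude and phase of the pump have been reconstructed from coincidence images, both with a reference pair \cite{zia} and by numerical phase retrieval in a thin crystal with negligible walk-off \cite{dehghan}. The field is also transferred to a single beam if the process is stimulated by a seed \cite{arruda}.

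Much less is known for an unseeded beam whose partner is discarded. Anwar \emph{et al.} \cite{anwar} observed that such a beam displays the pump intensity pattern behind a small iris. Their phase-flattening test found no vortex, and they concluded that individual photons reveal nothing about the pump phase. On the other hand, the far-field singles depend on the pump angular spectrum \cite{ramirez}. They also respond to the relative phase of two pumped regions \cite{burlakov,heuer} or two pump pulses \cite{kim} that share an idler mode, as in induced coherence \cite{zou}. These works concern particular features of the pump. To our knowledge, it has not been established whether an arbitrary pump can be recovered from unheralded photons, or how many photons its phase would cost.

Here we answer both questions. We prove that the iris images determine the complete pump field in a crystal of any non-zero thickness. We then derive an imaging law whose leading term is the amplitude transfer of Ref.~\cite{anwar} and whose next term is the phase gradient. Finally we obtain the quantum limit for reading the phase of a wide pump, with its exact constant, and a measurement that reaches it. The mechanism is that of Ref.~\cite{burlakov} acting continuously: an undetected idler crosses the pump obliquely and links emission from points with different pump phases.

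We begin with the usual low-gain model at fixed frequencies \cite{walborn}. Let $q$ and $p$ be the two-dimensional transverse wave vectors of signal and idler, and let $Q=q+p$. The longitudinal wave numbers of pump, signal and idler are
\begin{equation}
k_j^z(q)=k_j-\gamma_j\cdot q-\tfrac12\,q\cdot M_jq ,
\end{equation}
where $\gamma_j$ is the walk-off and $M_j$ is a positive definite matrix, equal to $1/k_j$ in an isotropic medium. The mismatch is
\begin{align}
\Delta(q,Q)&=k_p^z(Q)-k_s^z(q)-k_i^z(Q-q)\nonumber\\
&=\Delta_0(q)-q\cdot M_iQ+B(Q).
\label{mismatch}
\end{align}
Here $\Delta_0(q)=\Delta(q,0)$ has quadratic part $\frac12q\cdot(M_s+M_i)q$, and $B$ is a real polynomial. We will also need
\begin{equation}
u(q)=\nabla_Q\Delta(q,0)=\gamma_i-\gamma_p-M_iq ,
\label{slope}
\end{equation}
the slope of the idler ray relative to the pump ray.

With all fields referred to the mid-plane of a crystal of thickness $L$, the biphoton mode function is
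\begin{align}
\Phi(q,p)&=\tilde E(q+p)\,G\big(\Delta(q,q+p)\big),\\
G(\Delta)&=\frac1L\int_{-L/2}^{L/2}g(z)e^{iz\Delta}dz ,
\end{align}
where $\tilde E$ is the unitary Fourier transform of the pump field $E$. We assume only that the non-linearity $g$ is bounded and has non-zero limits $g_\pm$ at the faces $z=\pm L/2$. This includes poled crystals. A uniform crystal has $G=\mathrm{sinc}(L\Delta/2)$.

Let $\Gamma(Q,Q')=\langle\tilde E(Q)\tilde E^*(Q')\rangle$ be the cross-spectral density of a pump of finite power. Tracing out the idler gives the unnormalized signal state
\begin{align}
\rho(q,q+a)=\int dQ\;&\Gamma(Q,Q+a)\,G\big(\Delta(q,Q)\big)\nonumber\\
&\times\bar G\big(\Delta(q+a,Q+a)\big),
\label{rho}
\end{align}
where $\bar G(\Delta)=G(\Delta^*)^*$. In the thin-crystal approximation $G=1$, the right-hand side is the Fourier transform of the pump intensity, and the phase is indeed lost. We will see that the loss is a consequence of this approximation.

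The signal is collected through a pupil with amplitude transmission $P(q)$, which is bounded and vanishes outside a bounded set. We first consider the arrangement of Ref.~\cite{anwar}. A circular iris $A(x-x_0)$ of diameter $d$ is placed at some distance from the crystal, and a camera lies in its Fourier plane. The propagation phase is absorbed into $P$. The image is
\begin{align}
I(\xi;x_0)=\iint dx\,dx'\,&\rho_P(x,x')\,e^{-i\xi\cdot(x-x')}\nonumber\\
&\times A(x-x_0)A(x'-x_0),
\label{iris}
\end{align}
where $\rho_P(x,x')$ is the position representation of $P(q)\rho(q,q')P^*(q')$.

\begin{result}
Let $L>0$. Consider pumps whose angular spectrum is confined to $|Q|\le K$, and let $P$ be non-zero on a disc of radius larger than $K$. For any $d>0$, the images (\ref{iris}) with $x_0$ ranging over any open set determine $\Gamma$ uniquely. For a coherent pump they determine $E$ up to a constant phase.
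\end{result}

The band limit holds for any pump delivered by optics of finite aperture. To prove the result, note that the images are linear in $\Gamma$. We therefore let $\Gamma$ denote the difference of two pumps with the same images, and show in three steps that it vanishes.

The first step removes the iris, as in Wigner-distribution deconvolution \cite{rodenburg}. Fourier transformation of Eq.~(\ref{iris}) in $\xi$ gives, for each $b$,
\begin{equation}
\int dx\,\rho_P(x,x+b)A(x-x_0)A(x+b-x_0)=0 .
\end{equation}
The function $x\mapsto\rho_P(x,x+b)$ is integrable, since $\rho_P$ has finite trace norm, and it is band-limited. The left-hand side is thus analytic in $x_0$ and vanishes for all $x_0$. For $|b|<d$ the window $A(x)A(x+b)$ is non-zero with bounded support, so its Fourier transform is non-zero almost everywhere. By the convolution theorem, $\rho_P(x,x+b)=0$ for all $x$ and $|b|<d$. Since $\rho_P$ is analytic in both arguments, it vanishes identically.

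Hence $\rho(q,q')=0$ whenever $q$ and $q'$ lie in the disc. Fix $a$ with $|a|\le2K$. The integral (\ref{rho}) is an entire function of $q$ that vanishes on an open set of real $q$. It therefore vanishes for every $q\in\mathbb C^2$.

The second step uses complex $q$ to isolate the interference between the two faces of the crystal. When $\Delta\to\infty$ in the sector $|\mathrm{Re}\,\Delta|\le-\mathrm{Im}\,\Delta$, the integrals for $G$ and $\bar G$ are dominated by opposite end points:
\begin{equation}
G\sim\frac{g_+e^{iL\Delta/2}}{iL\Delta},\qquad
\bar G\sim\frac{g_-^*e^{iL\Delta/2}}{iL\Delta}.
\label{faces}
\end{equation}
This holds uniformly, because $|\Delta|\int_0^L|g(L/2-z)-g_+|e^{-z|\mathrm{Im}\Delta|}dz\to0$, and likewise at the other face. For a real unit vector $\hat n$, put $q_r=re^{-i\pi/4}\hat n$ and consider
\begin{equation}
|q-q_r|\le\delta r,\qquad r\to\infty .
\label{cone}
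\end{equation}
The quadratic part of $\Delta_0(q_r)$ is negative imaginary. For a small fixed $\delta>0$, both mismatches in Eq.~(\ref{rho}) therefore lie in the sector and equal $\Delta_0(q)[1+o(1)]$, uniformly for $Q$ in any bounded subset of $\mathbb C^2$.

By Eq.~(\ref{mismatch}), their mean has the form $B_1(q)+B_2(Q)-q\cdot M_iQ$ with polynomials $B_1$ and $B_2$. Set $y=LM_iQ$ and $f(y)=\Gamma(Q,Q+a)e^{iLB_2(Q)}$. Dividing Eq.~(\ref{rho}) by a non-zero factor that depends only on $q$, we obtain
\begin{equation}
\int f(y)\,e^{-iq\cdot y}H_q(y)\,dy=0 .
\label{almost}
\end{equation}
The function $H_q$ is entire. By Eq.~(\ref{faces}), $H_q\to1$ in the limit (\ref{cone}), uniformly on bounded subsets of $\mathbb C^2$.

The third step shows that Eq.~(\ref{almost}) forces $f=0$. Suppose it does not. The function $f$ is integrable and supported in some disc $|y|\le R$, so $U(q)=\int f e^{-iq\cdot y}dy$ obeys $|U(q)|\le\|f\|_1e^{R|q|}$. Choose $\hat n$ so that $V(r)=U(q_r)$ is not identically zero.

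The function $V$ cannot decay faster than every exponential as $r\to+\infty$. If it did, its Laplace transform would be entire in the Laplace variable $\omega$. For $|\omega|>R$ this transform equals $\sum_mV^{(m)}(0)\omega^{-m-1}$, which tends to zero at infinity, so Liouville's theorem would give $V=0$. Hence there are $c>0$ and arbitrarily large $r$ with $|U(q_r)|\ge e^{-cr}$.

For such an $r$ we select a nearby point at which $U$ controls all its derivatives. Put $\Lambda=R+(c+R+1)/\delta$, and let $q_*$ maximize $|U(q)|e^{-\Lambda|q-q_r|}$ over $\mathbb C^2$. Comparison with $q=q_r$ gives $U(q_*)\ne0$ and
\begin{equation}
e^{-cr}\le\|f\|_1\,e^{Rr-(\Lambda-R)|q_*-q_r|}.
\end{equation}
Thus $q_*$ satisfies (\ref{cone}) when $r$ is large. Maximality and the triangle inequality also give $|U(q_*+\zeta)|\le|U(q_*)|e^{\Lambda|\zeta|}$ for all $\zeta$. For a multi-index $m=(m_1,m_2)$, Cauchy's estimate with radii $m_j/\Lambda$ then yields
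\begin{equation}
|\partial^mU(q_*)|\le(3\Lambda)^{|m|}\,|U(q_*)| .
\end{equation}
Expand $H_{q_*}-1=\sum_mc_my^m$. Then $|c_m|\le\epsilon_r(6\Lambda)^{-|m|}$, where $\epsilon_r$ is the maximum of $|H_{q_*}-1|$ on $|y_1|,|y_2|\le6\Lambda$. Equation (\ref{almost}) now gives
\begin{equation}
|U(q_*)|=\Big|\sum_mc_m(i\partial)^mU(q_*)\Big|\le4\epsilon_r|U(q_*)| .
\end{equation}
This is impossible, since $\epsilon_r\to0$. So $f=0$ for every $a$, and $\Gamma=0$. This proves Result 1.

Result 1 is exact, but its proof uses analytic continuation and says nothing about noise. We next give an explicit and stable inversion for wide pumps,
\begin{equation}
E(y)=w^{-1}F(y/w),\qquad w\to\infty,
\end{equation}
with the crystal and pupil fixed. From now on no band limit is needed. We require only that $F$ and its first two derivatives be square integrable.

Because $G$ is bounded and smooth on the real axis, for all real $Q$ we have
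\begin{align}
&P\,G\big(\Delta(q,Q)\big)=\phi_0+\phi_1\cdot Q+O(|P||Q|^2),\nonumber\\
&\phi_0=P\,G(\Delta_0),\qquad\phi_1=P\,G'(\Delta_0)\,u .
\end{align}
Transforming the idler to its position $y$, the collected biphoton becomes
\begin{equation}
e^{-iq\cdot y}\big[\phi_0(q)E(y)-i\phi_1(q)\cdot\nabla E(y)\big]+O(w^{-2}).
\label{expand}
\end{equation}
By Parseval's theorem, the remainder is bounded in the $L^2$ norm by a constant times the norm of the second derivatives of $E$.

Let the pupil $P$ be a soft aperture in the far field, and let the camera image the mid-plane of the crystal. Write $S=|E|^2$ for the pump intensity and $J=\mathrm{Im}(E^*\nabla E)=S\,\nabla\arg E$ for its transverse current. We use $\|\cdot\|_1$ for the $L^1$ norm of a function and the trace norm of an operator.

\begin{result}
For a uniform crystal and a smooth real pupil, the unheralded image satisfies
\begin{equation}
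\|I-\alpha S-\beta\cdot J\|_1=O(w^{-2}),
\label{law}
\end{equation}
\begin{equation}
\alpha=\int P^2G^2\,dq,\qquad\beta=\int P^2(G^2)'\,u\,dq ,
\end{equation}
where $G$ and its derivative are evaluated at $\Delta_0(q)$. There are three pupils whose vectors $(\alpha,\beta)$ are linearly independent. For any such pupils and any finite-dimensional space $\mathcal V$ of real-analytic profiles, there are constants $C$ and $w_0$ such that
\begin{equation}
\big\||F_1\rangle\langle F_1|-|F_2\rangle\langle F_2|\big\|_1
\le Cw\sum_{j=1}^3\big\|I_j[F_1]-I_j[F_2]\big\|_1
\label{stable}
\end{equation}
for all $F_1,F_2\in\mathcal V$ and $w\ge w_0$.
\end{result}

Solving three linear equations at each pixel thus gives $S$ and $J$ to leading order, and $J/S$ is the phase gradient. Equation (\ref{stable}) says more: for $w\ge w_0$, three images determine exactly and stably any superposition of Laguerre--Gauss modes up to a fixed order. The flank of the SPDC ring acts as a schlieren edge, much as a divided aperture does in linear phase imaging \cite{mertz}.

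To derive Eq.~(\ref{law}), let $h_0$ and $h_1$ be the inverse Fourier transforms of $\phi_0$ and $\phi_1$. Both decay rapidly. In position space, Eq.~(\ref{expand}) reads $h_0(x-y)E(y)-ih_1(x-y)\cdot\nabla E(y)$. We square this, integrate over $y$ and use $E^*\nabla E=\frac12\nabla S+iJ$. Up to $O(w^{-2})$ in $L^1$,
\begin{equation}
I=|h_0|^2*S+\mathrm{Im}(h_0^*h_1)*\nabla S+2\,\mathrm{Re}(h_0^*h_1)*J ,
\end{equation}
where a scalar product is understood in the last two convolutions. Since $\phi_0$ and $\phi_1$ are real, $|h_0|^2$ is even and $\mathrm{Im}(h_0^*h_1)$ is odd. The integrals of the three kernels are $\alpha$, $0$ and $\beta$. Replacing each kernel by its integral therefore costs at most a constant times the $L^1$ norms of the second derivatives of $S$ and the first derivatives of $J$. These are $O(w^{-2})$, which proves Eq.~(\ref{law}).

For the pupils, take an ellipse $\Delta_0=\mathrm{const}$ on which $(G^2)'\ne0$, such as a flank of the ring. As a pupil shrinks to a point $q$ of this ellipse, $(\alpha,\beta)$ becomes proportional to $(G^2,(G^2)'u(q))$. By Eq.~(\ref{slope}), $u$ is an invertible affine function of $q$, so three distinct points of the ellipse give three non-collinear values of $u$. Small pupils at these points give independent vectors.

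To obtain Eq.~(\ref{stable}), put $X=|F_1\rangle\langle F_1|-|F_2\rangle\langle F_2|$. The differences $\delta S$, $\delta J$ and $\delta I_j$ are linear in $X$. If $\delta S=0$ and $\delta J=0$, then either both profiles vanish or $F_2/F_1$ is a constant phase on a disc where $F_1\ne0$. Analyticity then gives $X=0$.

The operators $X$ are exactly the Hermitian operators on $\mathcal V$ with at most one positive and one negative eigenvalue. Those of unit norm form a compact set. Hence $\|\delta S\|_1+w\|\delta J\|_1\ge c_1\|X\|_1$ for some $c_1>0$, the left-hand side being independent of $w$. Applying Eq.~(\ref{law}) to the eigenvectors of $X$ bounds the remainders by $c_2w^{-2}\|X\|_1$. Independence of the three pupils then gives
\begin{equation}
\sum_j\|\delta I_j\|_1\ge\big(c_3w^{-1}-3c_2w^{-2}\big)\|X\|_1
\end{equation}
with $c_3>0$. This proves Result 2.

The phase term in Eq.~(\ref{law}) is of order $1/w$. It vanishes for a Hermite--Gauss pump at its waist, where $J=0$, and for a point-like pupil on the crest of the ring, where $(G^2)'=0$. This is consistent with the identical images seen around the ring in Ref.~\cite{anwar}.

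We now ask whether some other measurement could read the phase with fewer photons. We return to a general $g$ and a general pupil. Consider two equally likely pumps with the same modulus $|F_1|=|F_2|=s$, and write $v=\nabla\arg F_2-\nabla\arg F_1$ where $s>0$. Normalize so that $\int s^2=\int|\phi_0|^2=1$.

Weak emission over many temporal modes is described by the Poisson state \cite{tsang}
\begin{equation}
e^{-N\,\mathrm{tr}\rho_P}\bigoplus_{n\ge0}\frac{(N\rho_P)^{\otimes n}}{n!}.
\label{poisson}
\end{equation}
Since $\mathrm{tr}\rho_P\to1$, $N$ is asymptotically the mean number of collected photons. Let $\mathcal E$ be the least probability of naming the wrong pump \cite{helstrom}. The minimum is over all measurements on the state (\ref{poisson}), including joint measurements on all the photons.

\begin{result}
If $w\to\infty$ with $N=\nu w^2$ and $\nu$ fixed, then
\begin{equation}
\mathcal E\to\tfrac12\,\mathrm{erfc}\sqrt{\nu D/2},
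\label{limit}
\end{equation}
\begin{equation}
D=\iint dq\,dY\,|P|^2\big(|G|'\big)^2\,s^2(Y)\,\big[u(q)\cdot v(Y)\big]^2 ,
\label{D}
\end{equation}
where $|G|'=d|G|/d\Delta$ at $\Delta_0(q)$. This limit is approached arbitrarily closely by dividing the pupil into sufficiently small cells and recording a separate image of the crystal through each cell.
\end{result}

For the proof we apply the phase $e^{-i\arg F_m(y/w)}$ to the idler under hypothesis $m$, which leaves the signal state unchanged. We then write the biphoton as $e^{-iq\cdot y}w^{-1}\chi_m(q,Y)$ with $Y=y/w$. This is a unitary change of representation. Equation (\ref{expand}) gives
\begin{equation}
\chi_m=\phi_0s+w^{-1}\phi_1\cdot(s\nabla\arg F_m-i\nabla s)+O(w^{-2}).
\end{equation}
Therefore, in norm,
\begin{equation}
\chi_m\to\chi_0=\phi_0s,\qquad w(\chi_2-\chi_1)\to(t+it')\chi_0 ,
\label{tangent}
\end{equation}
where $t$ and $t'$ are the real and imaginary parts of $(G'/G)\,u\cdot v$. They are defined almost everywhere, since the zeros of $G$ are isolated. Because $\mathrm{Re}(G'/G)=|G|'/|G|$, we have $\|t\chi_0\|^2=D$.

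Take finitely many cells $C_j$ of a square grid in $q$, with indicator functions $1_j$. Consider real functions $\sigma(q,Y)=\sum_j1_j(q)\sigma_j(Y)$ with $\sigma_j$ bounded and continuous. As the grid is refined, these are dense in the real $L^2$ space with weight $|\chi_0|^2$. To each $\sigma$ we associate a bounded Hermitian operator on the signal and another on the idler:
\begin{align}
T_s[\sigma]&=\sum_j1_j(q)\,\sigma_j(x/w)\,1_j(q),\nonumber\\
T_i[\sigma]&=\sum_j1_j(-p)\,\sigma_j(y/w)\,1_j(-p).
\end{align}
In the new representation $x/w=Y+iw^{-1}\nabla_q$ and $-p=q+iw^{-1}\nabla_Y$. After Fourier transformation in $q$ or $Y$, respectively, $\sigma_j(x/w)$ and $1_j(-p)$ become bounded multipliers that converge almost everywhere. By dominated convergence, both $T_s[\sigma]$ and $T_i[\sigma]$ converge strongly to multiplication by $\sigma$. The same variable can thus be read on either photon, and this fact gives both halves of the proof.

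To reach the limit, record the cell $j$ and image position $x$ of each photon. Form the sum $Z=w^{-1}\sum\sigma_j(x/w)$ over all detected photons. By Eq.~(\ref{tangent}), the means of $Z$ under the two hypotheses differ by
\begin{equation}
\nu w\big(\langle\chi_2|T_s|\chi_2\rangle-\langle\chi_1|T_s|\chi_1\rangle\big)\to2\nu\langle t\chi_0|\sigma\chi_0\rangle .
\end{equation}
The variances are $\nu\langle\chi_m|T_s[\sigma^2]|\chi_m\rangle\to\nu\|\sigma\chi_0\|^2$. The $n$th cumulant of this Poisson sum is $O(w^{2-n})$, so $Z$ is asymptotically Gaussian. A threshold midway between the means has limiting error
\begin{equation}
\tfrac12\,\mathrm{erfc}\left(\sqrt{\frac\nu2}\,\frac{\langle t\chi_0|\sigma\chi_0\rangle}{\|\sigma\chi_0\|}\right).
\end{equation}
Letting $\sigma$ approach $t$ gives Eq.~(\ref{limit}). If $D=0$, guessing already gives the value $1/2$.

To show that no measurement does better, we use two ideas from quantum metrology: freedom to act on the unobserved system \cite{escher}, and classical simulation \cite{demkowicz}. Choose $\sigma$ and $\sigma'$ with $\|(t-\sigma)\chi_0\|+\|(t'-\sigma')\chi_0\|<\epsilon$, and define
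\begin{equation}
\chi_2'=e^{iT_i[\sigma']/w}\big(1+T_i[\sigma]/w\big)\chi_1 .
\end{equation}
Strong convergence and Eq.~(\ref{tangent}) give $w\|\chi_2-\chi_2'\|<\epsilon$ for large $w$. The state (\ref{poisson}) has the purification $e^{-N\|\chi\|^2/2}\bigoplus_n(\sqrt N\chi)^{\otimes n}/\sqrt{n!}$. For $\chi_2$ and $\chi_2'$ these purifications have squared overlap $\exp(-N\|\chi_2-\chi_2'\|^2)$. Replacing $\chi_2$ by $\chi_2'$ therefore changes any error probability by at most $\sqrt\nu\,\epsilon$.

The unitary factor in $\chi_2'$ acts on the idler and does not affect the signal. Imagine measuring $T_i[\sigma]$ on the idler of $\chi_1$. Let $\mu$ be the measure of the outcome $\lambda$, and let $\rho_\lambda$ be the conditional signal state. The signal states of $\chi_1$ and $\chi_2'$ are
\begin{equation}
\int\rho_\lambda\,d\mu\quad\text{and}\quad\int\rho_\lambda\,(1+\lambda/w)^2d\mu .
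\end{equation}
Both Poisson states can thus be made by one procedure: draw a classical Poisson sample of values $\lambda$, and prepare $\rho_\lambda$ for each. The sample has intensity $N\mu$ in one case and $N(1+\lambda/w)^2\mu$ in the other. No measurement on the photons can outperform the best test on this sample.

That test compares the log-likelihood ratio
\begin{equation}
\sum_\lambda2\ln(1+\lambda/w)-N\int\big[(1+\lambda/w)^2-1\big]d\mu
\end{equation}
with zero. The values $\lambda$ are bounded, and $\int\lambda^2d\mu\to D_\sigma=\|\sigma\chi_0\|^2$. Expanding in $1/w$, the ratio has limiting means $\mp2\nu D_\sigma$ and variance $4\nu D_\sigma$, while its higher cumulants vanish. Hence
\begin{equation}
\liminf\mathcal E\ge\tfrac12\,\mathrm{erfc}\sqrt{\nu D_\sigma/2}-\sqrt\nu\,\epsilon .
\end{equation}
As $\epsilon\to0$ we have $D_\sigma\to D$, which proves Result 3.

Equation (\ref{tangent}) also shows that the two one-photon states differ by only $O(1/w)$ in trace norm. No hologram can therefore produce a strong contrast between wide pumps of equal intensity, which accounts for the failure of phase flattening in this regime. For the same reason, the factor $w$ in Eq.~(\ref{stable}) cannot be reduced when $\mathcal V$ contains opposite vortices.

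As an example, take degenerate type-I phase matching in a uniform crystal, with internal ring angle $\theta$ and pump walk-off $\gamma$. Then $\Delta_0=q^2/k-k\theta^2$, where $k=k_s=k_i$, and $u=-\gamma-q/k$. Let the pumps be Laguerre--Gauss modes of waist $w$, radial index zero and charges $\pm l$, with $l\ge1$. Here $s^2\propto|Y|^{2l}e^{-2|Y|^2}$ and $|v|=2l/|Y|$, so $\int s^2vv^TdY$ is $4l$ times the unit matrix.

Collect the annulus $|\Delta_0|\le\Omega$, with $\Omega\le k\theta^2$. The azimuthal mean of $|u|^2$ is $\gamma^2+\theta^2+\Delta_0/k$, and its last term integrates to zero by symmetry. Thus
\begin{equation}
D=4l(\theta^2+\gamma^2)\,\frac{\int_{-\Omega}^{\Omega}G'^2\,d\Delta}{\int_{-\Omega}^{\Omega}G^2\,d\Delta}.
\end{equation}
By Parseval's theorem the ratio tends to $L^2/12$ for $\Omega L\gg1$. An error of $1\%$ requires $\nu D\simeq5.4$, so the sign of the vortex costs
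\begin{equation}
N\simeq\frac{16\,w^2}{l\,L^2(\theta^2+\gamma^2)}
\end{equation}
collected photons. For the illustrative values $L=5$~mm, $(\theta^2+\gamma^2)^{1/2}=0.08$, $w=2$~mm and $l=1$, this asymptotic formula gives about $400$ photons, assuming narrow spectral filtering and no background counts.

In conclusion, unheralded down-converted photons carry the phase and coherence of the pump as well as its intensity. Iris images determine a band-limited pump in a crystal of any non-zero thickness, and three images suffice for wide pumps in a given finite set of modes. For wide pumps the photon cost of the phase is fixed by Eqs.~(\ref{limit}) and (\ref{D}), and a camera behind a lenslet array is asymptotically optimal. These results hold at low gain and fixed frequencies, and they remain to be tested experimentally. They may be useful for monitoring the pump wavefront in sources of spatially entangled photons when only one arm is accessible.

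\end{document}
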